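# Asymptotically exact rate of transition radiation by matter-wave solitons in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an asymptotically exact law, with exponent and prefactor, for the radiation emitted by a broad soliton moving in an optical lattice of any depth. The law is derived from the full time-dependent Gross-Pitaevskii equation. Apart from finitely many soliton momenta, it remains valid for times exponentially long in the soliton width. The prefactor is nonzero at every momentum for attractive condensates, and at all but isolated momenta for repulsive ones.

---

An optical lattice can reverse the effective mass of Bose-condensed atoms and thereby bind a repulsive condensate into a bright soliton [1]. Yulin, Skryabin and Russell [2] found that such a soliton, once in motion, sheds a Bloch wave, an effect they named *transition radiation*. They obtained its momentum from a resonance condition. Its amplitude, which fixes the decay rate, was estimated from an averaged linear equation and evaluated numerically.

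Later rigorous work bounds the radiation only from above. The envelope approximation for a soliton of width $1/\varepsilon$ has been justified for times of order $\varepsilon^{-2}$ [3]. In weak lattices, Pelinovsky and Schneider constructed moving pulses on long finite intervals with tails below any power of the small parameter [4]; see also [5]. Leading terms of exponentially small tails have been found by formal asymptotics for third-order dispersion [6], for the discrete nonlinear Schrödinger (NLS) equation [7], and for resting lattice solitons [8]. A rigorous counterpart exists for Klein-Gordon breathers [9]. We know of no earlier exact prefactor, or proved lower bound, for the emission rate of a soliton moving in a continuous lattice.

The difficulty is that all orders of perturbation theory contribute equally to the far wing of the soliton spectrum, where the resonance lies. Following the wave-number method of Akylas and Yang [10], also used in [8], we sum them by a Volterra equation. We then control the error of this summation and carry the result over to the initial value problem.

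We consider the Gross-Pitaevskii equation of [2], with either sign of the interaction:

$$i\partial_t\psi=-\partial_x^2\psi-\beta\psi\cos2x+\sigma|\psi|^2\psi,\qquad\beta>0,\quad\sigma=\pm1.\tag{1}$$

Let $H(k)=(k-i\partial_y)^2-\beta\cos2y$ act on $\pi$-periodic functions, and let $\langle f,h\rangle$ be the mean of $f\bar h$. All gaps are open [11], so the eigenvalues $E_1(k)<E_2(k)<\dots$ are analytic, even and 2-periodic. Write $E=E_1$. In the Fourier basis $H(k)$ is tridiagonal, with diagonal $(k+2m)^2$ and off-diagonal entries $-\beta/2$. Its normalized ground state $g_k$ therefore has positive Fourier coefficients. By Korotyaev's theorem [12], $E'>0$ on $(0,1)$, and $E''$ has exactly one zero $k_0$ in $[0,1]$, which is interior and simple.

Fix $k_s\in(0,1)$, $k_s\ne k_0$, and take $\sigma=-\operatorname{sgn}E_s''$, where $E_s''=E''(k_s)$. The range $k_s>k_0$ gives the repulsive solitons of [2]. Put $g=g_{k_s}$, $c_s=E'(k_s)$, $\alpha=\langle|g|^2g,g\rangle$ and $a=(|E_s''|/\alpha)^{1/2}$. We define the soliton frequency and velocity by

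$$E(k_s\pm i\varepsilon)=\omega\pm i\varepsilon c.\tag{2}$$

Thus $c=c_s+O(\varepsilon^2)$, and the energy shift of [2] is $\kappa=\omega-E(k_s)=-E_s''\varepsilon^2/2+O(\varepsilon^4)$. Resonances are zeros of

$$\Delta_n(p)=E_n(k_s+p)-E(k_s)-c_sp.\tag{3}$$

Let $p_r$ be the nonzero root of $\Delta_1$ closest to the origin, and set

$$Q=|p_r|,\qquad v=\Delta_1'(p_r),\qquad\delta=e^{-\pi Q/2\varepsilon}.$$

We denote by $k_r=k_s+p_r+O(\varepsilon^2)$ the corresponding root of $E(k)=\omega+c(k-k_s)$.

Write $\psi=e^{ik_sx-i\omega t}U(x-ct,x,t)$, where $U(\xi,y,t)=\int e^{ip\xi}\hat U\,dp$ is $\pi$-periodic in $y$. Then (1) follows from

$$i\partial_tU=LU+\sigma|U|^2U,\qquad L(p)=H(k_s+p)-\omega-cp.\tag{4}$$

Let $L_0(p)$ be $L(p)$ at $\varepsilon=0$. The wing of the spectrum is governed by the $\varepsilon$-independent equation

$$u(p)=M_0(p)n(p),\qquad M_0=\frac{E_s''p^2}{2\alpha}L_0^{-1},\qquad n(p)=\int u(p_1)u(p_2)\overline{u(-p_3)}\,d\nu_p.\tag{5}$$

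Here $\nu_p$ is the uniform probability measure on the triangle $p_j=s_jp$, $s_j\ge0$, $s_1+s_2+s_3=1$. We seek $u=g+pu_1+O(p^2)$ with real Fourier coefficients, and define $\Gamma=\langle n(p_r),g_{k_s+p_r}\rangle$.

We state the results first.

**(i)** Equation (5) has a unique such solution, given by convergent iterations. The number $\Gamma$ is an analytic function of $k_s$ on all of $(0,1)$. It is positive for $k_s\le k_0$, and its zeros in $(k_0,1)$, if any, are isolated.

**(ii)** For small $\varepsilon$ there is a rigidly moving pulse

$$\Psi=e^{ik_sx-i\omega t}U(x-ct,x),\qquad U=a\varepsilon\operatorname{sech}(\varepsilon\xi)\,g(y)+O(\varepsilon^2),\tag{6}$$

with the following property. Let $T$ vanish outside the interval $E'(k_r)t<x<ct$, and inside it let

$$T=Cg_{k_r}(x)e^{ik_rx-iE(k_r)t},\qquad C=-i\sigma\frac{\pi a^3Q^2\,\Gamma}{|v|}\,e^{-\pi Q/2\varepsilon}.\tag{7}$$

Then the solution of (1) with $\psi(0)=\Psi(0)$ satisfies, for $0\le t\le\varepsilon^{-2}$,

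$$\|\psi-\Psi-T\|_{L^2}\le C_0\,\delta\,[\varepsilon^{-1/2}+(\varepsilon t)^{1/2}].\tag{8}$$

**(iii)** There is an initial state, within $L^2$ distance $C_0\delta\varepsilon^{-1/2}$ of $\Psi(0)$, for which (8) holds up to $t=\tau\varepsilon^{-3}$. Unless $k_s$ belongs to a finite set depending on $\beta$, it holds up to $t=e^{\tau/\varepsilon}$.

The constants $C_0,\tau>0$ depend only on $\beta$ and $k_s$. If $\Gamma\ne0$ and $t\gg1/\varepsilon$, the error in (8) is much smaller than $T$. The number of radiated particles is then

$$\|\psi-\Psi\|_{L^2}^2=\gamma t\,[1+O(\varepsilon^{1/2}+(\varepsilon t)^{-1/2})],\qquad\gamma=\frac{\pi^2Q^4|E_s''|^3\,\Gamma^2}{\alpha^3|v|}\,e^{-\pi Q/\varepsilon}.\tag{9}$$

The rest of the paper proves these statements. Constants in $\lesssim$ are independent of $\varepsilon$, and "exponentially small" means $O(e^{-\eta/\varepsilon})$ for some $\eta>0$.

We begin by *locating the resonances*. The key fact is that for all $\beta>0$, $k$ and $p$,

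$$E(k-p)+E_2(k+p)>2E(k).\tag{10}$$

Trial functions give $E(0)\le0$, and $E(k)\le E(0)+k^2$ for $|k|\le1$. The first band thus has width at most 1, and (10) holds whenever the first gap exceeds 1.

Let $q=\beta/2\le0.55$, and let $y\in[0,1]$ be the distance of a quasi-momentum from the odd integers. The Fourier block with diagonal $(1\mp y)^2$ has eigenvalues $\mathcal E_{1,2}=1+y^2\mp D(y)$, where $D=(4y^2+q^2)^{1/2}$. The complementary block is at least $(3-y)^2-q$. Min-max and the Schur complement give, for $E_j\le2$ and $j=1,2$,

$$\mathcal E_j-\frac{q^2}{(3-y)^2-q-E_j}\le E_j\le\mathcal E_j.\tag{11}$$

Suppose (10) fails. Then $E_2(k+p)\le2$, and since $E\le1$, the corrections in (11) are below $0.41q^2$ and $0.69q^2$ for the two bands. Let $y_a,y_b,y_s$ belong to $k-p,k+p,k$. Since $y_a\le y_b+2y_s$, monotonicity of $E$ lets us take $y_a=\min(1,y_b+2y_s)$. There are two cases.

- If $y_b+2y_s\ge1$, the left side of (10) is at least $(1+y_b)^2-1.35q^2$. This exceeds $(1+y_b)^2/2\ge2(1-y_s)^2\ge2E(k)$.
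- Otherwise $y_s<1/2$, and $\mathcal E_1(y_a)+\mathcal E_2(y_b)-2\mathcal E_1(y_s)\ge2y_s^2+q^2/D(y_s)$. This exceeds $1.1q^2$, as one sees separately for $y_s\le0.3$ and $y_s>0.3$.

Both cases contradict the supposition.

At $q=0.55$, (11) gives a gap larger than 1, and the gap increases with $\beta$. Indeed, the even lower and odd upper edge states are positive on $(0,\pi/2)$. Their Wronskian is monotone there and has the same sign at both ends, so the ratio of upper to lower state increases. The upper state therefore has the smaller mean of $\cos2x$, and the Hellmann-Feynman formula applies. This proves (10).

For $k_s<k_0$, convexity of $E$ on $[0,k_0]$ gives $\Delta_1>0$ for $p<0$ and for $0<p\le k_0-k_s$. The first root has $k_0<k_s+p_r<2-k_s$. For $k_s>k_0$, we likewise have $\Delta_1<0$ for $p>0$ and for $k_0-k_s\le p<0$, and $-k_s<k_s+p_r<k_0$. In both cases $v<0$, by concavity or convexity if $k_s+p_r\in[0,1]$, and because $E'\le0$ otherwise.

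Higher bands do not resonate for $|p|\le Q$. For $k_s<k_0$ this follows from $\Delta_2>\Delta_1\ge0$. For $k_s>k_0$ it is clear when $p\le0$, while (10) gives $\Delta_2(p)>-\Delta_1(-p)\ge0$ when $0<p\le Q$. Hence $M_0$ is analytic on $[-Q,Q]$ except for a simple pole at $p_r$. Moreover $M_0(0)=\Pi/\alpha$, where $\Pi$ projects onto $g$.

We now *solve the wing equation* (5). We work in the algebra of periodic $H^1$ functions with real Fourier coefficients, with norm $|w|=|\langle w,g\rangle|+B\|w-\Pi w\|_{H^1}$. For large $B$, the maps $w\mapsto\Pi(|g|^2w)/\alpha$ and $w\mapsto\Pi(g^2\bar w)/\alpha$ have norm one.

Since $M_0(p)$ is a multiple of the projector onto $g_{k_s+p}$ up to $O(p^2)$, we start from $(1+\lambda_1p)g_{k_s+p}$. The order $p$ in (5) reads $\lambda_1=\lambda_1/3+\text{known terms}$, which fixes $\lambda_1$. In the norm $\sup|w|/p^2$ on a short interval $|p|\le\rho$, the right side of (5) has Lipschitz constant $3\int s_1^2d\nu+O(\rho)=1/2+O(\rho)$. The iterations therefore converge there.

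For $\rho\le|p|\le2\rho$, at most one $|p_j|$ exceeds $\rho$, so $n(\pm p)$ obey a *linear* Volterra system. Its kernel is $M_0(\pm p_j)$ times a factor $O(|p|-|p_j|)$, and it stays bounded up to $|p|=Q$. Finitely many doublings give a unique $n$, continuous on $[-Q,Q]$.

To vary $k_s$, put $p=p_rs$ and $\Delta_1=p^2h(p)$. The root $p_r$ of $h$ is analytic in $k_s$, also at $k_0$, where $h'(0)=E'''(k_0)/6\ne0$. Write $h(p_rs)=p_r(s-1)\tilde h(s)$, so that $\tilde h\ne0$ on $[-1,1]$. The first-band eigenvalue of $M_0$ is then

$$\frac{\tilde h(0)}{\alpha(1-s)\tilde h(s)}.$$

Thus $(1-s)M_0$ is analytic in $k_s\in(0,1)$, uniformly for $|s|\le1$. On our algebra, conjugation is the linear map $y\to-y$. The iterations therefore extend to nearby complex $k_s$ and converge uniformly, so $\Gamma$ is analytic.

For $k_s<k_0$ and $0<|p|<Q$, the matrix $L_0(p)$ is positive definite with nonpositive off-diagonal entries. Hence $M_0$ has nonnegative entries. The same is true at $k_0$, where $M_0=\Pi/[\alpha(1-s)]$. Every iteration then preserves nonnegativity of the Fourier coefficients. So $n(p_r)$ is nonnegative and nonzero, and $\Gamma>0$. Analyticity transfers this to all but isolated $k_s>k_0$, a device used for another constant in [9]. This proves (i).

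At $k_0$, for example, (5) gives $n=|g|^2g\,(1+s/2+9s^2/8+\dots)$. Evaluating the nonlinearity on the unperturbed soliton would retain only the first term.

Next we *construct the pulse* (6). Let $S(p)=\operatorname{sech}(\pi p/2\varepsilon)$. The NLS soliton equation is equivalent to $S*S*S=2(p^2+\varepsilon^2)S$. Therefore

$$d\mu_p=\frac{S(p_1)S(p_2)S(p_3)}{2(p^2+\varepsilon^2)S(p)}\,dp_1dp_2,\qquad p_1+p_2+p_3=p,$$

is a probability measure. With $d=\sum|p_j|-\min(|p|,Q)$, its density for $|p|\le Q$ is

$$\frac{2e^{-\pi d/2\varepsilon}}{p^2+\varepsilon^2}\,\frac{1+e^{-\pi|p|/\varepsilon}}{\prod_j(1+e^{-\pi|p_j|/\varepsilon})}.\tag{12}$$

Let $\chi$ be a smooth cutoff on the scale $\varepsilon$, equal to 1 for $|p|\le Q-2\varepsilon$ and to 0 for $|p|\ge Q-\varepsilon$. We solve $\hat U=-\sigma\chi L^{-1}\hat N$, where $N=|U|^2U$. Substituting $\hat U=aSu_\varepsilon/2$ gives $\hat N=a^3(p^2+\varepsilon^2)Sn_\varepsilon/4$ and

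$$u_\varepsilon=\chi Mn_\varepsilon,\qquad M=\frac{E_s''(p^2+\varepsilon^2)}{2\alpha}L^{-1},\qquad n_\varepsilon=\int u_\varepsilon(p_1)u_\varepsilon(p_2)\overline{u_\varepsilon(-p_3)}\,d\mu_p.\tag{13}$$

By (2), the lowest eigenvalue of $L(p)$ is $p^2+\varepsilon^2$ times an analytic function of $(p,\varepsilon^2)$. Let $b(p)=Q/(Q-|p|+\varepsilon)$ for $|p|\le Q$, and $b=0$ otherwise. On the support of $\chi$ we then have $|M|\lesssim b$ and $|M-M_0|\lesssim\varepsilon^2b^2$. We also need

$$b(p_1)b(p_2)b(p_3)\lesssim(1+d/\varepsilon)^3\Phi,\tag{14}$$

where $\Phi=1$ for $|p|\le Q/2$ and $\Phi=\sum_{j<l}(|p_j|+|p_l|)^{-1}$ otherwise. Indeed, $d\gtrsim1$ if two $|p_j|$ exceed $2Q/3$, or if one does and $|p|\le Q/2$. In the remaining case use $Q-|p_1|\ge|p_2|+|p_3|-d$ and its permutations. Note that $\Phi$ is uniformly integrable on $|p_j|\le Q$.

Take $u_*=\chi Mn$ as the approximate solution of (13), and let $n_*$ be its cubic average over $\mu_p$. We claim

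$$|n_*-n|\lesssim\varepsilon(|p|+\varepsilon)\quad(|p|\le Q/2),\qquad|n_*-n|\lesssim\varepsilon^{1/2}\quad(Q/2\le|p|\le Q).\tag{15}$$

In the first range, replacing $u_*$ by $u$ on $|p_j|\le2Q/3$ costs $O(\varepsilon^2)$, and the remaining region is exponentially small. By symmetry, each $p_j$ has mean $p/3$ under both $\mu_p$ and $\nu_p$. Only the quadratic Taylor remainder $O(p^2+d^2)$ of the integrand survives. For $|p|\le\varepsilon$ it contributes $O(\varepsilon^2)$. For $|p|\ge\varepsilon$, (12) shows that the densities differ by

$$O\Big(p^{-2}e^{-d/\varepsilon}\Big[\varepsilon^2/p^2+\sum_je^{-|p_j|/\varepsilon}\Big]\Big),$$

and integration gives $O(\varepsilon|p|)$.

In the second range, the strips $|p_j|\le\varepsilon\ln(1/\varepsilon)$ contribute $O(\varepsilon\ln^2\varepsilon)$ by (14). Outside them, the integrands including their densities differ by $O(\varepsilon\Phi)$. This proves (15).

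Let $\mathcal K$ be the derivative of the right side of (13) at $u_*$. In the norm

$$\|w\|_\Omega=\sup_{|p|\le Q}|w|/\Omega,\qquad\Omega=(|p|+\varepsilon)^{3/2}e^{\Lambda|p|}b(p),$$

we show that $(1-\mathcal K)^{-1}$ is uniformly bounded. Let $w=\mathcal Kw+f$, and consider three ranges of $p$.

- For $P\varepsilon\le|p|\le p_*$, with $p_*$ small and $P$ large, the ratio $|\mathcal Kw|/(\Omega\|w\|_\Omega)$ is at most $3\int s_1^{3/2}d\nu=24/35$ plus an arbitrarily small error, by (12). It is thus below $3/4$.
- For $|p|\ge p_*$, (14) bounds the same ratio by a constant times $\int e^{-\Lambda(|p_2|+|p_3|)}\Phi\,dp_2dp_3$. This is below $3/4$ for large fixed $\Lambda$.
- For $|p|\le P\varepsilon$ we use the NLS limit, as follows.

On bounded functions $Sw$, the operator $\mathcal K$ is within $O(\varepsilon)$ of the Fourier transform of

$$\phi\mapsto(1-\partial_X^2)^{-1}\,2\alpha^{-1}\operatorname{sech}^2X\;\Pi(2|g|^2\phi+g^2\bar\phi),\qquad X=\varepsilon\xi.$$

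This operator is compact. A fixed vector is $g$ times a scalar function whose real and imaginary parts are annihilated by $L_+$ and $L_-$, where

$$L_\pm=1-\partial_X^2-(4\pm2)\operatorname{sech}^2X.$$

The null vectors are $\operatorname{sech}'X$ and $\operatorname{sech}X$. Reality of the Fourier transform makes the real part even and the imaginary part odd, which excludes both. Hence $1-\mathcal K$ is invertible, and $\sup|Sw|\lesssim\sup|Sf|\lesssim\varepsilon^{3/2}\|f\|_\Omega$. This controls $|p|\le P\varepsilon$, and the three ranges together give $\|w\|_\Omega\lesssim\|f\|_\Omega$.

By (15), the residual of $u_*$ has norm $O(\varepsilon^{1/2})$. By (14), the cubic map is uniformly bounded in this norm when two of its factors are $O(b)$. The contraction principle now solves (13), with

$$\|u_\varepsilon-u_*\|_\Omega\lesssim\varepsilon^{1/2},\qquad n_\varepsilon=n+O(\varepsilon^{1/2})\quad(|p|\le Q).\tag{16}$$

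This gives (6).

We also need one derivative. Let $\varrho=(p^2+\varepsilon^2)S$ for $|p|\le Q$, and $\varrho=\delta e^{-(|p|-Q)/\varepsilon}$ otherwise. Equations (12) and (14) give $(Sb)*(Sb)*(Sb)\lesssim\varrho$. We claim

$$|\hat N|+\varepsilon|\hat N'|\lesssim\varrho,\qquad|\hat U|+\varepsilon|\hat U'|\lesssim Sb.\tag{17}$$

Approximate $n$ within a small $\vartheta$ by a fixed smooth function. This splits $\hat U=\hat U_1+\hat U_2$, where $\hat U_1$ obeys (17) and $|\hat U_2|\lesssim\vartheta Sb$. Let $m$ be the supremum of $\varepsilon/\varrho$ times a difference quotient of $\hat N$ with a fixed step below $\varepsilon$. It is finite because $\hat N$ is bounded and compactly supported.

In each term of the triple convolution, place the quotient on a factor $\hat U_1$ if there is one. Only the term cubic in $\hat U_2$ then involves $m$, so $m\le C_\vartheta+O(\vartheta^2)m$. This bounds $m$ independently of the step and proves (17).

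The pulse fails to solve (4) by

$$R=LU+\sigma N,\qquad\hat R=\sigma(1-\chi)\hat N.\tag{18}$$

We now *compute the tail* driven by $R$, allowing complex Fourier coefficients. Define

$$\|f\|_*=\sup_pe^{||p|-Q|/\varepsilon}(|\hat f|+\varepsilon|\hat f'|),$$

so that $\|R\|_*\lesssim\delta$. Let $VZ=\sigma(2|U|^2Z+U^2\bar Z)$. By (17), the Fourier transforms of its coefficients satisfy

$$|\partial_p^j\hat V|\lesssim\varepsilon^{1-j}e^{-5|p|/4\varepsilon},\qquad j=0,1,2.\tag{19}$$

Let $\mathcal I$ be a fixed narrow neighborhood of $\pm Q$. In it, $L(p)$ is singular only at $\tilde p=0$, where $\tilde p=k_s+p-k_r$. Denote its lowest eigenvalue by $\Delta(p)$. We solve

$$\hat Z=-1_{\mathcal I}(L-i0)^{-1}\hat f,\qquad f=R+VZ.\tag{20}$$

In the convolution giving $VZ$, subtract the value of the numerator at the pole on $|\tilde p|\le\varepsilon$, and integrate directly elsewhere. Then (19) yields $\|VZ\|_*\lesssim\varepsilon\|f\|_*$. So (20) is a contraction, and $\|f-R\|_*\lesssim\varepsilon\delta$. By (16)–(18), the strength of the pole is

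$$A=\langle\hat f(k_r-k_s),g_{k_r}\rangle=\tfrac12\sigma a^3Q^2\delta\,[\Gamma+O(\varepsilon^{1/2})].\tag{21}$$

The field $Z$ has a semi-infinite tail. We terminate it by adding the exact solution of $i\partial_tF=LF$ given by

$$\hat F=A\,e^{-\tilde p^2/\varepsilon^2}g_{k_s+p}\,\frac{e^{-i\Delta t}}{\Delta-i0}\tag{22}$$

on the component of $\mathcal I$ containing the pole. Put $Y=Z+F$. At $t=0$ the poles cancel, leaving $|\hat Y(0)|\lesssim\delta\varepsilon^{-1}e^{-||p|-Q|/\varepsilon}$.

From now on $L^2$ and supremum norms in $\xi$ are taken with values in $H^1_y$. They control the corresponding norms of the restriction to $\xi=x-ct$, $y=x$. We have

$$\|Y(0)\|_2\lesssim\delta\varepsilon^{-1/2},\qquad\|Y\|_\infty+\|F\|_\infty\lesssim\delta\ln(2+\varepsilon t).$$

For the bound on $F$, subtract the residue times the Gaussian in (22) at $t=0$, and integrate $\hat F(t)-\hat F(0)$ in absolute value.

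With $v_r=E'(k_r)-c$, compare $\hat F(t)-\hat F(0)$ with

$$-Ag_{k_r}\frac{1-e^{-iv_r\tilde pt}}{v_r\tilde p},\qquad\tilde p\in\mathbb R.$$

Changing the amplitude factors costs $O(\delta\varepsilon^{-1/2})$ in $L^2$. Linearizing the phase costs $\delta\|\min(t|\tilde p|,1/|\tilde p|)\|_2\lesssim\delta t^{1/4}$. The inverse transform of the displayed function is a Bloch wave of amplitude $-2\pi iA/|v_r|$, confined to $v_rt<\xi<0$. By (21) it equals $T$ up to an error $O(\varepsilon^{1/2}\delta)$ in amplitude. Since $2t^{1/4}\le\varepsilon^{-1/2}+(\varepsilon t)^{1/2}$, the field $\psi_{\rm ap}$ built from $U+Y$ obeys (8).

The residual of $U+Y$ in (4) is, up to sign,

$$(1-1_{\mathcal I})f+VF+O(|U||Y|^2+|Y|^3).\tag{23}$$

For $t\le\varepsilon^{-2}$ its $L^2$ norm is $O(\varepsilon^{3/2}\delta)$. We show that for $\varepsilon^{-2}\le t\le e^{\tau/\varepsilon}$ it is $\delta$ times an exponentially small factor. Only $VF$ needs attention. Because $v<0$, the contour in (22) can be moved to $\operatorname{Im}p=\varepsilon$. On $|\xi|\le|v|\varepsilon^{-2}/4$ this gives $|F|\lesssim\delta e^{-|v|/4\varepsilon}$. Outside this interval we use

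$$|U|\lesssim\varepsilon e^{-\varepsilon|\xi|/4}+e^{-\eta/\varepsilon}.\tag{24}$$

To prove (24), convolve the indicator of a small interval $[-p_*,p_*]$ with a Gaussian of variance $\varepsilon$, and truncate the result at $\pm2p_*$. Multiplication of $\hat U$ by this function changes $U$ by an exponentially small amount. To that accuracy $U=K*N$, and shifting the contour by $\pm i\varepsilon/2$ gives $|K|\lesssim\varepsilon^{-1}e^{-\varepsilon|\xi|/2}+e^{-\eta/\varepsilon}$. By (6), $|U|^2/\varepsilon^2$ is small for large $\varepsilon|\xi|$. Divide $U=K*N$ by the right side of (24), with a smaller $\eta$, and take the supremum. The contribution of large $\varepsilon|\xi|$ is absorbed on the left, and the rest is bounded.

We can now *pass to exact solutions*. Let $\varphi=\psi-\psi_{\rm ap}$. Conservation of particle number and energy bounds $\psi$ in $H^1$, so $\|\varphi\|_\infty\lesssim\|\varphi\|_2^{1/2}$. Thus $\varphi$ solves (1) linearized about $\Psi$, with a source consisting of (23) and terms of norm $O(\delta\varepsilon^{-1}\|\varphi\|_2+\|\varphi\|_2^{3/2})$. The linearized propagator grows at most as $e^{O(\varepsilon^2t)}$.

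For $\psi(0)=\Psi(0)$, Gronwall's inequality gives $\|\varphi\|_2\lesssim\delta\varepsilon^{-1/2}$ up to $t=\varepsilon^{-2}$. This proves (ii).

For (iii), choose $\varphi=0$ at $t=\varepsilon^{-2}$. The same estimate, run backward, gives (8) for earlier times and the stated bound on the initial state. Forward in time, Duhamel's formula and continuity give $\|\varphi\|_2\le\delta$ as long as both $t$ and the propagator are $O(e^{\eta_1/\varepsilon})$, for a sufficiently small fixed $\eta_1$. This covers $t\le\tau\varepsilon^{-3}$.

To reach *exponentially long times* we need a better bound on the propagator. Consider the four-wave resonances

$$E_n(k_s+p)+E_m(k_s-p)=2E(k_s),\qquad p\notin2\mathbb Z.$$

By (10), they have $n=m=1$. We require that $E'(k_s\pm p)\ne c_s$ at each of them.

This excludes only finitely many $k_s$. Let $\tilde k(k)$ be the other point of $[0,1]$ with the same group velocity as $k$. By [12] it is analytic on $[0,1]$, with $\tilde k(k_0)=k_0$ and $\tilde k(1)=0$. An excluded $k_s$ is a zero of $E(\tilde k)+E(2k-\tilde k)-2E(k)$. This function is analytic on $[0,1]$ and negative at $k=1$.

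For $z=(Z,\bar Z)$, the linearization of (4) reads $iJ\partial_tz=\mathbf Lz$. Here $J=\operatorname{diag}(1,-1)$, $\mathbf L=\mathbf L_0+\mathbf V$, $\mathbf L_0=\operatorname{diag}(L,\bar L)$, and $\mathbf V$ is the Hermitian matrix of $V$. Norms are now $L^2$ in $(\xi,y)$. We prove that, for some $\eta>0$,

$$\|(\mathbf L-\lambda J)^{-1}\|\lesssim\theta^{-3},\qquad e^{-\eta/\varepsilon}\le\theta=\operatorname{Im}\lambda\lesssim\varepsilon^2.\tag{25}$$

For larger $\theta$ the bound $2/\theta$ is immediate. It suffices to prove (25) as an a priori estimate, since the resolvent then continues down from that region. Multiplication by $e^{2i(\xi-y)}$ shifts $\lambda$ by $2c$. By compactness we may therefore take $\lambda$ near a fixed real $\lambda_0$ with $|\lambda_0|\le3c_s/2$.

At $\varepsilon=0$, the two components of $\mathbf L_0-\lambda_0J$ are singular on the discrete sets

$$\mathcal A_1=\bigcup_n\{\Delta_n(p)=\lambda_0\},\qquad\mathcal A_2=\bigcup_n\{\Delta_n(-p)=-\lambda_0\}.$$

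The first is bounded below and the second above. A common point is either a four-wave resonance, where both zeros are simple, or $p=0$ with $\lambda_0=0$. We can thus cut the $p$ axis, at finitely many points outside both sets, into intervals $I$ of three kinds:

- (a) one component is uniformly invertible on $I$;
- (b) $I$ is a short interval around a four-wave resonance;
- (c) $I=[-p_0,p_0]$, with $p_0$ small and $\lambda_0=0$.

Let $(\mathbf L-\lambda J)z=f$, and let $\phi(p)=e^{-\operatorname{dist}(p,\text{cuts})/\varepsilon}$. By (19), both $\|\phi\mathbf Vz\|$ and $\|[\mathbf V,1_I]z\|$ are $O(\varepsilon^2\|\phi z\|)$. Near the cuts $\mathbf L_0-\lambda J$ is invertible, and away from them $\phi$ is exponentially small. Hence $\|\phi z\|\lesssim\Xi$, where $\Xi=\|f\|+e^{-\eta'/\varepsilon}\|z\|$ for a small $\eta'>0$. Each $z_I=1_Iz$ therefore satisfies

$$(\mathbf L-\lambda J)z_I=O(\Xi),\qquad\theta|\langle Jz_I,z_I\rangle|\lesssim\Xi\|z_I\|.\tag{26}$$

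The second relation is the imaginary part of the first paired with $z_I$.

In case (a), the invertible component of $z_I$ is $O(\Xi+\varepsilon^2\|z_I\|)$. Then (26) gives $\|z_I\|\lesssim\Xi/\theta$.

In case (b), the poles of $1_I(\mathbf L_0-\lambda J)^{-1}$ are simple and stay away from the endpoints, so its kernel in $\xi$ is uniformly bounded. Also $\int\sup_y|\mathbf V|\,d\xi\lesssim\varepsilon$. Iterating in the norm $\sup_\xi\|\cdot\|_{L^2_y}$ bounds $z_I$ in that norm by $O(\Xi/\theta)$. Inserting this in (26) gives $\|z_I\|\lesssim\Xi/\theta^2$.

In case (c), let $e_1,e_2$ be the normalized restrictions to $I$ of the symmetry modes $(iU,-i\bar U)$ and $(\partial_\xi U,\partial_\xi\bar U)$. By (18), $\mathbf Le_j$ is exponentially small. Further, $\langle Je_j,e_1\rangle=0$, and $\|\mathbf LJe_j\|\lesssim\varepsilon^2$ because $J$ commutes with $\mathbf L_0$.

Write $z_I=e+z'$, with $e$ in the span of the $e_j$ and $z'$ orthogonal to it. Pairing $(\mathbf L-\lambda J)z'=\lambda Je+O(\Xi)$ with $Je$ gives

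$$|\lambda|\,\|e\|\lesssim\varepsilon^2\|z'\|+\Xi.\tag{27}$$

The same bound then holds for the higher-band part of $z'$ and for its image under $\mathbf L_0$. Pairing (26) with $z_I$ and with $e_1$ gives

$$|\langle\mathbf Lz',z'\rangle|\lesssim\Xi\|z_I\|/\theta,\qquad|\langle Jz',e_1\rangle|\lesssim\Xi/\theta.\tag{28}$$

Let $\zeta_{1,2}$ be the first-band amplitudes of the two components of $z'$, and $\zeta_\pm=(\zeta_1\pm\zeta_2)/\sqrt2$. Regard them as functions of $X=\varepsilon\xi$, rescaled so as to preserve the norm. Then

$$-\sigma\langle\mathbf Lz',z'\rangle=\tfrac12|E_s''|\varepsilon^2\big[\langle L_+\zeta_+,\zeta_+\rangle+\langle L_-\zeta_-,\zeta_-\rangle+O(p_0+\varepsilon)\|\zeta\|_{H^1}^2\big]+O(\Xi\|z'\|+\Xi^2).$$

The operator $L_+$ is $H^1$-coercive on the orthogonal complement of $\{\operatorname{sech},\operatorname{sech}'\}$, and $L_-$ is so on the complement of $\operatorname{sech}$ [13]. Orthogonality of $z'$ to $e_1,e_2$ and the second bound in (28) supply these three constraints, up to errors $O((p_0+\varepsilon)\|z'\|+\Xi/\theta)$.

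We may assume $\Xi\le\theta\|z_I\|$, since otherwise we are done. It follows that $\varepsilon^2\|z'\|^2\lesssim\Xi\|z_I\|/\theta$. Together with (27), this gives $\|z_I\|\lesssim\Xi/\theta^3$. Summing over $I$ and absorbing the exponentially small part of $\Xi$ proves (25).

The Gearhart-Prüss argument [14] converts (25) into a growth bound. Multiply a solution $z(t)$ by a function rising from 0 to 1 on $[0,1]$. The Laplace transform and Plancherel's theorem give $\|e^{-\theta t}z\|_{L^2_t}\lesssim\theta^{-3}\|z(0)\|$. Growth on unit time intervals is bounded, so $\|z(t)\|\lesssim\theta^{-3}e^{\theta t}\|z(0)\|$.

The $(\xi,y)$ problem is the direct integral of the physical problems on the lines $\xi=x-ct+\xi_0$, $y=x$. Their propagators depend continuously on $\xi_0$, so each obeys the same bound. With $\theta=e^{-\tau/\varepsilon}$, the propagator is $O(e^{3\tau/\varepsilon})$ up to time $e^{\tau/\varepsilon}$. Taking $3\tau<\eta_1$ and $\tau<\eta$ completes the proof of (iii).

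To summarize, the radiation amplitude and decay rate estimated in [2] are given, for broad solitons, by (7) and (9). They depend only on the band structure and on the constant $\Gamma$ determined by (5). The result covers every lattice depth, both signs of the interaction, and radiation at any distance $Q$ from the soliton momentum.

The law concerns initial states exponentially close to $\Psi$, rather than the bare sech or Gaussian packets simulated in [2]. We have not excluded isolated zeros of $\Gamma$ for repulsive condensates. Finally, $e^{\tau/\varepsilon}$ is shorter than the depletion time $\varepsilon/\gamma$, so the eventual slowing of the soliton remains to be proved.

---

[1] B. Eiermann *et al.*, Phys. Rev. Lett. **92**, 230401 (2004).

[2] A.V. Yulin, D.V. Skryabin, and P.St.J. Russell, Phys. Rev. Lett. **91**, 260402 (2003); arXiv:cond-mat/0312166.

[3] K. Busch, G. Schneider, L. Tkeshelashvili, and H. Uecker, Z. Angew. Math. Phys. **57**, 905 (2006).

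[4] D. Pelinovsky and G. Schneider, Math. Methods Appl. Sci. **31**, 1739 (2008); arXiv:0704.2123.

[5] T. Dohnal, D.E. Pelinovsky, and G. Schneider, arXiv:2304.06214; S. Le Coz, D.E. Pelinovsky, and G. Schneider, arXiv:2505.03268.

[6] P.K.A. Wai, H.H. Chen, and Y.C. Lee, Phys. Rev. A **41**, 426 (1990).

[7] O.F. Oxtoby and I.V. Barashenkov, Phys. Rev. E **76**, 036603 (2007).

[8] G. Hwang, T.R. Akylas, and J. Yang, Physica D **240**, 1055 (2011).

[9] O.M.L. Gomide, M. Guardia, T.M. Seara, and C. Zeng, Invent. Math. **240**, 661 (2025).

[10] T.R. Akylas and T.-S. Yang, Stud. Appl. Math. **94**, 1 (1995).

[11] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966).

[12] E. Korotyaev, Asymptotic Anal. **15**, 1 (1997); stated as Theorem 3.4 in S. Cuccagna, arXiv:math/0611919.

[13] M.I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[14] J. Prüss, Trans. Amer. Math. Soc. **284**, 847 (1984).
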